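\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ess}{\sigma_{\mathrm{ess}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[$\cR$-limits on graphs of arbitrary growth]{Bounded Eigenfunctions of $\cR$-limits on Graphs of Arbitrary Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
The essential spectrum of a Schr\"odinger operator $H$ on a graph of bounded degree is compared with the set of energies at which some $\cR$-limit of $H$ has a bounded generalized eigenfunction. We show that the first set is always contained in the second, and that the second is the essential spectrum of $H$ on $\ell^1$. This removes the growth hypothesis from a theorem of Beckus and Eliaz. The two sets agree if and only if the second one is real, and they agree for all bounded potentials if and only if the graph has uniform sub-exponential growth. Finally, the spectra of the $\cR$-limits exhaust the essential spectrum for all bounded potentials if and only if the graph has Property~A.
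\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an infinite connected graph of bounded vertex degree and let $W:V(G)\to\R$ be bounded. We study the Schr\"odinger operator
\begin{equation}\label{eq:H}
(H\psi)(v):=\sum_{u\sim v}\big(\psi(u)-\psi(v)\big)+W(v)\psi(v)
\end{equation}
on $\ell^2(G)$, and ask how much of its essential spectrum can be seen from infinity.

\medskip

The operators that appear when a base point is sent to infinity are the $\cR$-limits of $H$. They form a set $\cR(H)$ and provide two candidates for the essential spectrum,
\[
\Sigma(H):=\bigcup_{H'\in\cR(H)}\sigma(H')
\qquad\text{and}\qquad
\Sigma_\infty(H):=\bigcup_{H'\in\cR(H)}\sigma_\infty(H'),
\]
where $\sigma_\infty(H')$ consists of all $\lambda\in\C$ for which $H'\varphi=\lambda\varphi$ has a bounded solution $\varphi\neq0$. On $\N$ and $\mathbb{Z}^n$ both candidates are correct \cite{CWL11,LS06,Sim11}, that is,
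\begin{equation}\label{eq:full}
\ess(H)=\Sigma(H)=\Sigma_\infty(H).
\end{equation}
Breuer, Denisov and Eliaz \cite{BDE18} introduced $\cR$-limits on general graphs, proved $\Sigma(H)\subseteq\ess(H)$, and showed that this inclusion may be strict. They also proposed extending the description by bounded eigenfunctions. Beckus and Eliaz \cite{BE21} then obtained
\begin{equation}\label{eq:incl}
\ess(H)\subseteq\Sigma_\infty(H)
\end{equation}
for graphs of sub-exponential growth, and \eqref{eq:full} for graphs of uniform sub-exponential growth. A growth hypothesis is still present in the recent account \cite[Section~6.2]{Bec26}.

\medskip

We prove that \eqref{eq:incl} holds on every graph of bounded degree, and we identify $\Sigma_\infty(H)$ as the essential spectrum of $H$ on $\ell^1(G)$, see Theorem~\ref{thm:main}. We then determine when equality holds. For a single operator, \eqref{eq:full} is true exactly when $\Sigma_\infty(H)\subseteq\R$, see Theorem~\ref{thm:real}. For a given graph, it is true for all potentials exactly when the growth is uniformly sub-exponential, and the possible size of the failure is bounded from both sides in terms of the growth rate, see Theorem~\ref{thm:growth}. The first equality in \eqref{eq:full} alone, required for all potentials, characterizes Property~A, see Theorem~\ref{thm:A}.

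\medskip

These questions belong to the theory of limit operators, for which we refer to \cite{CWL11}. There, $\lambda\notin\Sigma_\infty(H)$ is known as Favard's condition, and on $\mathbb{Z}$ it implies the Fredholm property for all band operators \cite{CWL08}. On metric spaces with Yu's Property~A \cite{Yu00}, \v{S}pakula and Willett \cite{SW17} showed that a band-dominated operator on $\ell^p$, $1<p<\infty$, is Fredholm if and only if its limit operators are invertible. This was extended to metric measure spaces by Hagger and Seifert \cite{HS20} and to $p=1,\infty$ by Zhang \cite{Zha18}, who also observed that certain localization arguments at these endpoints do not need Property~A. Theorem~\ref{thm:main} asks only for injectivity of the limit operators on $\ell^\infty$, does not assume Property~A, and has a conclusion on $\ell^2$. Another related subject is the independence of the $\ell^p$-spectrum of $p$. Uniform sub-exponential growth is sufficient for it, by Sturm \cite{Stu93} on manifolds and by Bauer, Hua and Keller \cite{BHK13} on graphs, see also \cite{BK26}. Theorem~\ref{thm:growth} contains a converse.

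\medskip

The proof of \eqref{eq:incl} in \cite{BE21} starts from an eigenfunction expansion, and the growth of the graph is used to control the resulting eigenfunctions. We take a different route. Compactness and duality arguments familiar from \cite{CWL11} turn Favard's condition into an approximate Green function with summable rows. The main observation is that any such Green function is asymptotically symmetric. After truncation its columns are therefore controlled as well, and Schur's test gives a parametrix on all $\ell^p$-spaces at once. Theorem~\ref{thm:real} adapts the idea of spectral interpolation, which Samei and Wiersma \cite{SaW20} used for group algebras. The potentials needed in Theorem~\ref{thm:growth} are built by superposing one-dimensional Hardy inequalities along exponentially many paths.

\subsection{Organisation}
Section~\ref{sec:main} contains the definitions and the results, and Section~\ref{sec:ex} applies them to two graphs of exponential growth. Theorem~\ref{thm:main} is proved in Section~\ref{sec:char}. Theorems~\ref{thm:real}, \ref{thm:growth} and~\ref{thm:A} are proved in Sections~\ref{sec:real}, \ref{sec:growth} and~\ref{sec:A}, respectively.

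\section{Setting and main results}\label{sec:main}

Graphs are undirected and have neither loops nor multiple edges. A graph is \emph{$d$-bounded} if all vertex degrees are at most $d$. Throughout, $G$ is an infinite, connected, $d$-bounded graph with vertex set $V=V(G)$ and root $v_0$, and a \emph{Schr\"odinger operator} is an operator \eqref{eq:H} with a bounded real potential $W$. Equivalently, it is the sum of the adjacency operator $A_G$ and a bounded real function. We write $\dist$ for the graph distance, $|v|:=\dist(v,v_0)$, and $B_r(v)$ both for the closed ball and for the subgraph it induces.

\medskip

The formula \eqref{eq:H} defines a bounded operator on $\ell^p(G)$ for every $1\le p\le\infty$. Its spectrum is denoted by $\sigma(H,\ell^p)$, and $\ess(H,\ell^p)$ is the set of $\lambda\in\C$ such that $H-\lambda$ is not Fredholm on $\ell^p(G)$. For $p=2$ these are the usual sets $\sigma(H)$ and $\ess(H)$. The symbol $\|\cdot\|_p$ stands for the norm of $\ell^p$ and for the associated operator norm.

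\begin{definition}\label{def:R}
A Schr\"odinger operator $H'$ with potential $W'$ on a connected rooted graph $(G',v_0')$ is an \emph{$\cR$-limit} of $H$ along $\{v_n\}\subseteq V$ if $|v_n|\to\infty$ and there are graph isomorphisms $\phi_n:B_n(v_0')\to B_n(v_n)$ such that $\phi_n(v_0')=v_n$ and $W(\phi_n(x))\to W'(x)$ for every $x\in V(G')$.
\end{definition}

Up to passing to a subsequence of $\{v_n\}$, this is the notion used in \cite{BE21}. Our first result improves \cite[Theorem~2.2]{BE21}.

\begin{theorem}\label{thm:main}
Let $H$ be a Schr\"odinger operator on an infinite, connected, $d$-bounded graph. Then
\[
\ess(H)\subseteq\bigcup_{H'\in\cR(H)}\sigma_\infty(H')=\ess(H,\ell^1)=\ess(H,\ell^\infty).
\]
Moreover, for every $1\le p\le\infty$,
\begin{equation}\label{eq:lp}
\ess(H,\ell^p)\subseteq\Sigma_\infty(H)\qquad\text{and}\qquad\sigma(H,\ell^p)\subseteq\Sigma_\infty(H)\cup\sigma(H).
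\end{equation}
\end{theorem}

The exponents $1$ and $\infty$ are special here. For every other $p\neq2$, the inclusion $\ess(H)\subseteq\ess(H,\ell^p)$ can fail, see Section~\ref{ssec:exp}. The next result gives a necessary and sufficient condition for the conclusion of \cite[Theorem~2.4]{BE21}.

\begin{theorem}\label{thm:real}
For a Schr\"odinger operator $H$ on an infinite, connected, $d$-bounded graph, the following are equivalent.
\begin{itemize}
\item[(i)] $\ess(H)=\Sigma(H)=\Sigma_\infty(H)$.
\item[(ii)] $\ess(H)=\Sigma_\infty(H)$.
\item[(iii)] $\Sigma_\infty(H)\subseteq\R$.
\end{itemize}
\end{theorem}

These conditions can hold on a graph of exponential growth, see Section~\ref{ssec:amo}. To see when they hold for all potentials, set
\[
b(r):=\sup_{v\in V}\sharp B_r(v),\qquad \mu=\mu(G):=\lim_{r\to\infty}\frac{\log b(r)}{r}.
\]
Since $b(r+s)\le b(r)b(s)$, the limit exists and $e^{\mu r}\le b(r)\le(d+1)^r$ for all $r\in\N$. The graph has \emph{uniform sub-exponential growth} if $\mu=0$. By Theorem~\ref{thm:main}, the set $\Sigma_\infty(H)$ is compact and
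\[
\Gamma(H):=\max\big(\Sigma_\infty(H)\cap\R\big)-\max\ess(H)\geq 0 .
\]

\begin{theorem}\label{thm:growth}
Let $G$ be an infinite, connected, $d$-bounded graph. Then
\begin{equation}\label{eq:twosided}
2\Big(\cosh\frac{\mu}{2}-1\Big)\le\sup_H\Gamma(H)\le\|A_G\|_2\Big(\cosh\frac{\mu}{2}-1\Big),
\end{equation}
where $H$ runs over all Schr\"odinger operators on $G$. Furthermore, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ has uniform sub-exponential growth.
\item[(ii)] $\ess(H)=\Sigma_\infty(H)$ for all $H$.
\item[(iii)] $\ess(H)=\Sigma_\infty(H)\cap\R$ for all $H$.
\item[(iv)] There is a $p\in[1,\infty]\setminus\{2\}$ such that $\sigma(H,\ell^p)=\sigma(H)$ for all $H$.
\end{itemize}
\end{theorem}

That (i) implies the other assertions is known \cite{BHK13,BE21}. In the opposite direction, \cite{BE21} gives particular graphs on which (iii) fails, namely regular trees and graphs containing large pieces of them. Theorem~\ref{thm:growth} shows that it fails on every graph with $\mu>0$, for instance on the Cayley graph of any amenable group of exponential growth. It also fails almost surely, in the form (ii), for strongly disordered random potentials, see Corollary~\ref{cor:random}. The potentials we use are not small, and we do not decide whether small ones suffice.

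The upper bound in \eqref{eq:twosided} is attained by the adjacency operator of the $d$-regular tree. There $e^\mu=d-1$ and $\|A_G\|_2=2\sqrt{d-1}$, so the bound equals $d-2\sqrt{d-1}$, while the constant function shows $d\in\Sigma_\infty(A_G)$.

\medskip

Recall that $G$ has \emph{Property~A} if for every $\varepsilon>0$ there are $r\in\N$ and probability vectors $\xi_v$ supported in $B_r(v)$, $v\in V$, with $\|\xi_u-\xi_v\|_1<\varepsilon$ whenever $u\sim v$.

\begin{theorem}\label{thm:A}
For an infinite, connected, $d$-bounded graph $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $G$ has Property~A.
\item[(ii)] $\ess(H)=\Sigma(H)$ for all Schr\"odinger operators $H$ on $G$.
\item[(iii)] $\max\ess(H)=\sup\Sigma(H)$ whenever the potential takes finitely many values.
\end{itemize}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is due to \cite{SW17}. That paper also proves that Property~A is necessary if all band-dominated operators are admitted, by means of ghost operators. What is added here is that Schr\"odinger operators already detect Property~A. Our proof relies on a theorem of Elek \cite{Ele21}.

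\section{Examples}\label{sec:ex}

Both examples are built on the rooted binary tree $\mathbb{T}$, in which every vertex has two children. Its sphere $\mathcal{S}_n=\{v:|v|=n\}$ has $2^n$ elements, so the theorems of \cite{BE21} do not apply.

\subsection{A tree with expanding spheres}\label{ssec:exp}
Fix $p\in(1,\infty)\setminus\{2\}$, put $s:=\max\{1/p,1-1/p\}$ and choose $D\in\N$ with $3D^s+3<D-3$. By Friedman's theorem \cite{Bor20,Fri08}, for all large $n$ there is a $D$-regular graph on $\mathcal{S}_n$ whose adjacency matrix has $\ell^2$-norm at most $3\sqrt D$ on the functions of mean zero. Let $G$ be $\mathbb{T}$ together with the edges of these graphs.

\begin{prop}
The interval $J:=[D-2\sqrt2,D+2\sqrt2]$ is contained in $\ess(A_G)$, and hence in $\Sigma_\infty(A_G)$. It is disjoint from $\Sigma(A_G)$ and from $\ess(A_G,\ell^p)$.
\end{prop}

\begin{proof}
Write $A_G=A_{\mathbb T}+A_1$ and let $\Pi$ be the operator of averaging over each sphere. It is a contractive projection on every $\ell^q$ and commutes with $A_{\mathbb T}$ and $A_1$. The operator $A_1(I-\Pi)$ has norm at most $3\sqrt D$ on $\ell^2$ and at most $2D$ on $\ell^1$ and $\ell^\infty$. By the Riesz--Thorin theorem its norm on $\ell^p$ is at most $3D^s$. Let $q\in\{2,p\}$. It follows that $A_G$ has norm at most $3D^s+3$ on $\ker\Pi\subseteq\ell^q$, so $A_G-\lambda$ is invertible there for $\lambda\in J$.

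The map $f\mapsto(2^{n/q}f|_{\mathcal{S}_n})_{n\ge0}$ identifies the range of $\Pi$ with $\ell^q(\N_0)$. Up to finite rank, it turns $A_G$ into the Toeplitz operator with symbol $D+2^{1/q}z+2^{1-1/q}z^{-1}$, whose essential spectrum is the image of the circle $|z|=1$ under the symbol. For $q=2$ this image is $J$. For $q=p$ it is an ellipse with foci $D\pm2\sqrt2$, which does not meet $J$. Theorem~\ref{thm:main} gives $J\subseteq\Sigma_\infty(A_G)$.

Finally, $\|\Pi\delta_v\|_2=2^{-|v|/2}\to0$ as $|v|\to\infty$. Hence the copies $\psi^{[n]}$ of a finitely supported function $\psi$ on a limit graph (see Section~\ref{ssec:R}) satisfy $\|\Pi\psi^{[n]}\|_2\to0$. By \eqref{eq:copy}, every $\cR$-limit has norm at most $3\sqrt D+3<D-3$.
\end{proof}

\subsection{A radial quasi-periodic potential}\label{ssec:amo}
Let $\beta$ be irrational and $\kappa>2$. For $\omega\in\R/\mathbb{Z}$, consider $H_\omega:=A_{\mathbb T}+2\kappa\cos\big(2\pi(\omega+\beta|v|)\big)$.

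\begin{prop}
The operator $H_0$ satisfies \eqref{eq:full}.
\end{prop}

\begin{proof}
Fix $\lambda\in\C\setminus\R$. By Theorems~\ref{thm:main} and~\ref{thm:real}, it suffices to show that $(H_0-\lambda)^{-1}$ maps $\ell^1$ into itself. Let $m(\omega)$ be the diagonal entry of $(H_\omega-\lambda)^{-1}$ at the root. It is continuous in $\omega$ and has non-zero imaginary part.

We estimate $m$ by Herman's method \cite{Her83}. On radial functions $H_\omega$ is a Jacobi matrix with off-diagonal entries $\sqrt2$. Let $J_n(\omega)$ be its upper left $n\times n$ block and $D_n(\omega):=\det(J_n(\omega)-\lambda)$. With $z=e^{2\pi i\omega}$, the function $z^nD_n$ is a polynomial in $z$ whose constant term has modulus $\kappa^n$. Thus $c_n:=\int\log|D_n|\,d\omega\ge n\log\kappa$ by Jensen's formula. The upper left entry of $(J_n(\omega)-\lambda)^{-1}$ equals $D_{n-1}(\omega+\beta)/D_n(\omega)$. It converges to $m(\omega)$, is uniformly bounded, and has imaginary part uniformly bounded away from zero. Therefore
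\[
\int\log|m|\,d\omega=\lim_{n\to\infty}(c_{n-1}-c_n)=-\lim_{n\to\infty}\frac{c_n}{n}\le-\log\kappa .
\]
Choose $\eta\in(1/\kappa,1/2)$. Unique ergodicity of the rotation gives a $C\geq1$ with $\prod_{k=1}^j|m(\omega+k\beta)|\le C\eta^j$ for all $j$ and $\omega$.

Let $g$ be the symmetric kernel of $(H_0-\lambda)^{-1}$. If $y$ has parent $y^-$ and $x$ is not in the subtree rooted at $y$, then restricting $(H_0-\lambda)g(\cdot,x)=\delta_x$ to that subtree gives $g(y,x)=-m(\beta|y|)\,g(y^-,x)$. Moving first $y$ and then $x$ to their last common ancestor, we obtain
\[
|g(x,y)|\le C^2\,|\operatorname{Im}\lambda|^{-1}\,\eta^{\dist(x,y)} .
\]
At most $3\cdot2^{r-1}$ vertices have distance $r\geq1$ from a given one, and $\eta<1/2$. Hence $g$ defines a bounded operator on $\ell^1$.
\end{proof}

\section{Characterizing \texorpdfstring{$\Sigma_\infty(H)$}{Sigma-infinity(H)} by the Fredholm property}\label{sec:char}

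This section contains the proof of Theorem~\ref{thm:main}. We first collect some facts on $\cR$-limits, then construct approximate Green functions, and finally assemble them into a parametrix.

Let $\mathcal{C}_c(G)$ be the space of finitely supported functions. We use the bilinear pairing $(f,g):=\sum_{v}f(v)g(v)$. Since the matrix of $T:=H-\lambda$ is symmetric for every $\lambda\in\C$, we have $(Tf,g)=(f,Tg)$ whenever $f\in\ell^p$ and $g\in\ell^{p'}$ with conjugate exponents. For $x\in V$ and $R\in\N$, put $\chi_{x,R}:=\max\{0,1-\dist(x,\cdot)/R\}$. For any functions $\chi$ and $f$,
\[
T(\chi f)(y)-\chi(y)(Tf)(y)=\sum_{z\sim y}\big(\chi(z)-\chi(y)\big)f(z).
\]
Consequently,
\begin{equation}\label{eq:comm}
\big|T(\chi_{x,R}f)(y)-\chi_{x,R}(y)(Tf)(y)\big|\le\frac1R\sum_{z\sim y}|f(z)|,\qquad y\in V.
\end{equation}

\subsection{\texorpdfstring{$\cR$}{R}-limits}\label{ssec:R}
The following facts are taken from \cite[Lemmas~4.3--4.5]{BE21} and \cite[Theorem~2]{BDE18}. None of them involves a growth condition.

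\begin{lemma}\label{lem:facts}
Let $H$ be a Schr\"odinger operator on $G$.
\begin{itemize}
\item[(a)] Every sequence of vertices with $|v_n|\to\infty$ has a subsequence along which $H$ has an $\cR$-limit.
\item[(b)] The graph of any $H'\in\cR(H)$ is infinite, connected and $d$-bounded, and $\cR(H')\subseteq\cR(H)$.
\item[(c)] $\Sigma(H)\subseteq\ess(H)$.
\end{itemize}
\end{lemma}

Let $H'$ and $\phi_n$ be as in Definition~\ref{def:R} and let $\psi\in\mathcal{C}_c(G')$. For large $n$, the \emph{copy} $\psi^{[n]}\in\mathcal{C}_c(G)$ is $\psi\circ\phi_n^{-1}$ extended by zero. It has the same $\ell^p$-norms as $\psi$, and its support eventually avoids any given finite set. For fixed $x$ and large $n$, the map $\phi_n$ sends the neighbours of $x$ onto those of $\phi_n(x)$. Hence
\begin{equation}\label{eq:copy}
\lim_{n\to\infty}\big\|H\psi^{[n]}-(H'\psi)^{[n]}\big\|_p=0,\qquad 1\le p\le\infty .
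\end{equation}
In the same way, $\|A_{G'}\|_2\le\|A_G\|_2$ and $\sharp B_r(v_0')\le b(r)$.

\begin{lemma}\label{lem:easy}
The inclusion $\Sigma_\infty(H)\subseteq\ess(H,\ell^\infty)$ holds.
\end{lemma}

\begin{proof}
Let $H'\in\cR(H)$ and $H'\varphi=\lambda\varphi$ with $\|\varphi\|_\infty=1$. Choose $x$ with $|\varphi(x)|\ge1/2$. By \eqref{eq:comm}, applied on $G'$, we have $\|(H'-\lambda)(\chi_{x,R}\varphi)\|_\infty\le d/R$. By \eqref{eq:copy}, we can choose copies $f_R$ of $\chi_{x,R}\varphi$, $R\in\N$, with pairwise disjoint supports and $\|Tf_R\|_\infty\to0$. Since $1/2\le\|f_R\|_\infty\le1$, this bounded sequence has no convergent subsequence in $\ell^\infty$. That is impossible if $T$ is Fredholm.
\end{proof}

\subsection{Approximate Green functions}
The first step is a compactness argument of the kind that goes back to Favard and Muhamadiev, see \cite{CWL11}.

\begin{lemma}\label{lem:apriori}
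Let $\lambda\notin\Sigma_\infty(H)$. Then there are $C>0$ and a finite non-empty set $K\subseteq V$ such that $\|f\|_\infty\le C\|Tf\|_\infty$ for all $f\in\mathcal{C}_c(G)$ that vanish on $K$.
\end{lemma}

\begin{proof}
Otherwise there are $f_n\in\mathcal{C}_c(G)$ vanishing on $B_n(v_0)$ and vertices $v_n$ with $f_n(v_n)=\|f_n\|_\infty=1$ and $\|Tf_n\|_\infty\to0$. In particular, $|v_n|\to\infty$. By Lemma~\ref{lem:facts}(a) and a diagonal argument, we may assume that $H$ has an $\cR$-limit $H'$ along $\{v_n\}$ and that $f_n\circ\phi_n$ converges pointwise to some $\varphi$. Then $\varphi(v_0')=\|\varphi\|_\infty=1$ and
\[
(H'-\lambda)\varphi(x)=\lim_{n\to\infty}(Tf_n)(\phi_n(x))=0,\qquad x\in V(G').
\]
Thus $\lambda\in\sigma_\infty(H')$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:green}
Let $\lambda\notin\Sigma_\infty(H)$. Then there are $C>0$ and functions $g_x,e_x\in\ell^1(G)$, $x\in V$, such that
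\[
Tg_x=\delta_x+e_x,\qquad\|g_x\|_1\le C,\qquad\varepsilon_x:=\|e_x\|_1\to0\quad\text{as }|x|\to\infty .
\]
Moreover,
\begin{equation}\label{eq:sym}
|g_x(z)-g_z(x)|\le C(\varepsilon_x+\varepsilon_z),\qquad x,z\in V.
\end{equation}
\end{lemma}

\begin{proof}
Take $C$ and $K$ from Lemma~\ref{lem:apriori}. For $x\in K$, set $g_x:=0$ and $e_x:=-\delta_x$. Let $x\notin K$. On the subspace $\{Tf: f\in\mathcal{C}_c(G),\ f|_K=0\}$ of $c_0(V)$, the functional $Tf\mapsto f(x)$ is well defined and has norm at most $C$. By the Hahn--Banach theorem, it is represented by some $h_x\in\ell^1(G)$ with $\|h_x\|_1\le C$. Taking $f=\delta_y$ gives
\[
(Th_x)(y)=(h_x,T\delta_y)=\delta_x(y),\qquad y\notin K .
\]
Put $\rho:=\dist(x,K)$ and $g_x:=\chi_{x,\rho}h_x$. The cut-off vanishes on $K$ and equals $1$ at $x$, so $\chi_{x,\rho}Th_x=\delta_x$. By \eqref{eq:comm}, the error $e_x:=Tg_x-\delta_x$ satisfies $\varepsilon_x\le dC/\dist(x,K)$, which tends to zero.

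Finally, the identity $(Tg_x,g_z)=(g_x,Tg_z)$ reads
\[
g_z(x)+(e_x,g_z)=g_x(z)+(g_x,e_z).
\]
Since $\|g_x\|_\infty,\|g_z\|_\infty\le C$, this proves \eqref{eq:sym}.
\end{proof}

\subsection{A parametrix on all \texorpdfstring{$\ell^p$}{lp}-spaces}
A \emph{band matrix} is a matrix indexed by $V\times V$ whose entries are bounded and vanish beyond a fixed distance from the diagonal. It acts boundedly on every $\ell^p(G)$.

\begin{prop}\label{prop:param}
Let $\lambda\notin\Sigma_\infty(H)$. Then there are band matrices $P$, $E_0$, $F$ such that
\[
PT=I+E_0+F,
\]
where $F$ has finitely many non-zero entries and $\|E_0\|_p,\|E_0^{\mathsf t}\|_p\le1/2$ for all $1\le p\le\infty$.
\end{prop}

\begin{proof}
Use the notation of Lemma~\ref{lem:green} and fix an integer $R\ge4dC$. Define $P(x,y):=\chi_{x,R}(y)g_x(y)$ and $E:=PT-I$. As $T$ is symmetric, the row of $PT$ with index $x$ is the function $T(\chi_{x,R}g_x)$. Hence $E(x,y)=0$ if $\dist(x,y)>R$, and \eqref{eq:comm} yields
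\[
|E(x,y)|\le|e_x(y)|+\frac1R\sum_{z\sim y}|g_x(z)| .
\]
Summing over $y$ gives
\begin{equation}\label{eq:row}
\sum_{y}|E(x,y)|\le\varepsilon_x+\frac{dC}{R}\le\frac14+\varepsilon_x .
\end{equation}
For the sum over $x$, set $\eta_y:=\max_{x\in B_R(y)}\varepsilon_x$. Only $x\in B_R(y)$ contribute, so \eqref{eq:sym} gives
\begin{equation}\label{eq:col}
\begin{split}
\sum_{x}|E(x,y)|&\le b(R)\eta_y+\frac1R\sum_{z\sim y}\ \sum_{x\in B_R(y)}\big(|g_z(x)|+2C\eta_y\big)\\
&\le\frac{dC}{R}+\Big(1+\frac{2dC}{R}\Big)b(R)\eta_y\le\frac14+2b(R)\eta_y .
\end{split}
\end{equation}
The volume $b(R)$ may be exponentially large in $R$, but $R$ is fixed and $\eta_y\to0$ as $|y|\to\infty$. Thus there is a finite set $K'$ such that the sums \eqref{eq:row} and \eqref{eq:col} are at most $1/2$ for $x\notin K'$ and $y\notin K'$, respectively.

Let $E_0$ arise from $E$ by replacing the rows and columns indexed by $K'$ with zero. Then $F:=E-E_0$ has finitely many non-zero entries. All absolute row and column sums of $E_0$ are at most $1/2$, and Schur's test gives the norm bounds.
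\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\notin\Sigma_\infty(H)$ and $1\le p\le\infty$. Proposition~\ref{prop:param} and its transpose give
\[
PT=I+E_0+F,\qquad TP^{\mathsf t}=I+E_0^{\mathsf t}+F^{\mathsf t}.
\]
Both $I+E_0$ and $I+E_0^{\mathsf t}$ are invertible on $\ell^p$. Hence $T$ has a left and a right inverse modulo operators of finite rank, so it is Fredholm on $\ell^p$. This proves the first inclusion in \eqref{eq:lp}, and the case $p=2$ is \eqref{eq:incl}. Together with Lemma~\ref{lem:easy}, we get $\Sigma_\infty(H)=\ess(H,\ell^\infty)$. The latter set equals $\ess(H,\ell^1)$, because $T$ on $\ell^\infty$ is the Banach space adjoint of $T$ on $\ell^1$.

Now assume in addition that $\lambda\notin\sigma(H)$. If $f\in\ell^\infty$ and $Tf=0$, then $(I+E_0)f=-Ff$, and so
\[
f=-\sum_{n\ge0}(-E_0)^nFf .
\]
Since $Ff$ is finitely supported, the series converges in $\ell^1$. Thus $f\in\ell^1\subseteq\ell^2$, which forces $f=0$. Hence $T$ is injective on every $\ell^p$. For $p<\infty$, its range is closed and its annihilator is the kernel of $T$ on $\ell^{p'}$, which is trivial. So $T$ is invertible on $\ell^p$ for $p<\infty$, and by duality on $\ell^\infty$. This is the second inclusion in \eqref{eq:lp}.
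\end{proof}

\section{Proof of Theorem~\ref{thm:real}}\label{sec:real}

The theorem follows by applying the next lemma to each $\cR$-limit. Interpolation gives information on $\ell^p$ for $p>1$, in the spirit of \cite{SaW20}, and the finite range of $H$ allows us to pass to $p=1$.

\begin{lemma}\label{lem:interp}
If $\sigma(H,\ell^1)\subseteq\R$, then $\sigma(H,\ell^1)\subseteq\sigma(H)$.
\end{lemma}

\begin{proof}
Suppose $\lambda\in\sigma(H,\ell^1)\setminus\sigma(H)$ and put $L:=(H-\lambda)^2$. On $\ell^2$ we have $L\ge c$ for some $c>0$. On $\ell^1$ the spectrum of $L$ is real and contains $0$, so
\begin{equation}\label{eq:geq1}
\|e^{-tL}\|_1\ge1,\qquad t>0 .
\end{equation}
Choose an integer $N\ge e\|L\|_1+1$, and then $\theta\in(0,1)$ with $N\theta\log(d+1)<c/2$. The operators $e^{\pm iL}$ have spectral radius $1$ on $\ell^1$. By Gelfand's formula, there is a $C\ge1$ with $\|e^{isL}\|_1\le Ce^{c\theta|s|/2}$ for all $s\in\R$.

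Fix $t\in\N$, set $a:=ct/2$, and consider the analytic family
\[
S_z:=e^{a(z^2-\theta^2)}e^{-(t/\theta)zL},\qquad0\le\operatorname{Re}z\le1 .
\]
It is uniformly bounded on $\ell^2$, and for $y\in\R$,
\[
\|S_{iy}\|_1\le Ce^{a(|y|-y^2)}\le Ce^{a},\qquad\|S_{1+iy}\|_2\le e^{a}e^{-ct/\theta}.
\]
Stein's interpolation theorem \cite{Ste56} yields
\[
\|e^{-tL}\|_p=\|S_\theta\|_p\le Ce^{a-ct}=Ce^{-ct/2},\qquad\text{where }\frac1p=1-\frac\theta2 .
\]
Let $x\in V$. By H\"older's inequality, the $\ell^1$-norm of $e^{-tL}\delta_x$ on the ball $B_{2Nt}(x)$ is at most
\[
b(2Nt)^{\theta/2}\,Ce^{-ct/2}\le C(d+1)^{N\theta t}e^{-ct/2}.
\]
The function $L^n\delta_x$ is supported in this ball for $n\le Nt$. So the $\ell^1$-norm of $e^{-tL}\delta_x$ outside the ball is at most
\[
\sum_{n>Nt}\frac{(t\|L\|_1)^n}{n!}\le e^{-Nt}\sum_{n\ge0}\frac{(et\|L\|_1)^n}{n!}\le e^{-t}.
\]
Both bounds are independent of $x$ and tend to zero as $t\to\infty$. Since $\|e^{-tL}\|_1=\sup_x\|e^{-tL}\delta_x\|_1$, this contradicts \eqref{eq:geq1}.
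\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii) and let $H'\in\cR(H)$. By Lemma~\ref{lem:facts}(b), we have $\Sigma_\infty(H')\subseteq\Sigma_\infty(H)\subseteq\R$. Then \eqref{eq:lp}, applied to $H'$, shows that $\sigma(H',\ell^1)$ is real. Duality and Lemma~\ref{lem:interp} give
\[
\sigma_\infty(H')\subseteq\sigma(H',\ell^\infty)=\sigma(H',\ell^1)\subseteq\sigma(H').
\]
With Lemma~\ref{lem:facts}(c) and Theorem~\ref{thm:main}, we conclude $\Sigma_\infty(H)\subseteq\Sigma(H)\subseteq\ess(H)\subseteq\Sigma_\infty(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:growth}}\label{sec:growth}

\subsection{The upper bound}
This part is a Shnol-type argument with exponential weights, as used by Brooks \cite{Bro81} to relate growth and spectrum.

\begin{lemma}\label{lem:upper}
Every $\lambda\in\Sigma_\infty(H)$ has distance at most $d(e^{\mu/2}-1)$ from $\ess(H)$. Moreover, $\Gamma(H)\le\|A_G\|_2(\cosh(\mu/2)-1)$.
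\end{lemma}

\begin{proof}
Let $H'\in\cR(H)$ and let $\varphi\neq0$ be a bounded solution of $H'\varphi=\lambda\varphi$. Write $|x|=\dist(x,v_0')$ on $G'$ and let $\alpha>\mu/2$. Since $\sharp B_r(v_0')\le b(r)$, the function $f(x):=e^{-\alpha|x|}\varphi(x)$ lies in $\ell^2(G')$. It satisfies
\begin{equation}\label{eq:conj}
\lambda f(x)=(H'f)(x)+\sum_{y\sim x}\big(e^{\alpha(|y|-|x|)}-1\big)f(y).
\end{equation}
Thus $\|(H'-\lambda)f\|_2\le d(e^\alpha-1)\|f\|_2$, and $\lambda$ is within $d(e^\alpha-1)$ of $\sigma(H')\subseteq\ess(H)$.

If $\lambda$ is real, we may take $\varphi$ real. Pairing \eqref{eq:conj} with $f$ and symmetrizing in $x$ and $y$ gives
\begin{align*}
\lambda\|f\|_2^2&=(H'f,f)+\sum_x\sum_{y\sim x}\big(\cosh(\alpha(|y|-|x|))-1\big)f(x)f(y)\\
&\le\big(\max\ess(H)+\|A_G\|_2(\cosh\alpha-1)\big)\|f\|_2^2 .
\end{align*}
Both claims follow as $\alpha\downarrow\mu/2$.
\end{proof}

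\subsection{Construction of the potential}
It is convenient to design a potential that is defined only on a subset of $V$ and may be unbounded below. The following lemma makes it bounded at a small cost.

\begin{lemma}\label{lem:trunc}
Let $U\subseteq V$, $Q:U\to(-\infty,0]$ and $0<\tau'<\tau$. Put $M:=\tau'+d+d^2/(\tau-\tau')$ and $H:=A_G+Q_M$, where $Q_M:=\max\{Q,-M\}$ on $U$ and $Q_M:=-M$ on $V\setminus U$. Let $f\in\mathcal{C}_c(G)$ be real and suppose that
\begin{equation}\label{eq:form}
(A_Gg,g)+\sum_{x\in U}Q(x)g(x)^2\le-\tau\|g\|_2^2
\end{equation}
for all real $g$ supported in $U\cap\supp f$. Then $(Hf,f)\le-\tau'\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $g$ be the restriction of $f$ to the set $\{Q_M>-M\}\subseteq U$, on which $Q_M=Q$, and let $h:=f-g$. Since $\|A_G\|_2\le d$,
\[
(Hf,f)\le-\tau\|g\|_2^2+2d\|g\|_2\|h\|_2+(d-M)\|h\|_2^2 .
\]
The middle term is at most $(\tau-\tau')\|g\|_2^2+\frac{d^2}{\tau-\tau'}\|h\|_2^2$, and the claim follows.
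\end{proof}

The next lemma is the core of the construction. The paths in it may overlap in any way, which is why no tree-like structure of $G$ is needed.

\begin{lemma}\label{lem:hardy}
Let $0<t<1$ and $r\in\N$. Let $Z\subseteq V$ be finite and $o\in Z$, and suppose that every $z\in Z$ is joined to $o$ by a path in $Z$ of length at most $r$. Then there is a function $u\geq 0$ with support $Z$ such that $u(o)=\sqrt{\sharp Z}$, $u\ge t^r$ on $Z$, and
\[
(A_Gg,g)-\sum_{x\in Z}\frac{(A_Gu)(x)}{u(x)}\,g(x)^2\le-\big(t+t^{-1}-2\big)\|g\|_2^2
\]
for all real $g$ supported in $Z\setminus\{o\}$.
\end{lemma}

\begin{proof}
For each $z\in Z$, choose a path $o=\pi_z(0),\dots,\pi_z(l_z)=z$ in $Z$ without repeated vertices and with $0\le l_z\le r$. Define $u_z(\pi_z(k)):=t^k$, let $u_z$ vanish off the path, and set
\[
u:=\Big(\sum_{z\in Z}u_z^2\Big)^{1/2}.
\]
Then $\supp u=Z$, $u(o)^2=\sharp Z$ and $u(z)\ge u_z(z)\ge t^r$.

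Write $g=uw$ with $w$ supported in $Z\setminus\{o\}$. Expanding the squares gives the ground state representation
\[
\mathcal{E}:=\sum_{x\in Z}\frac{(A_Gu)(x)}{u(x)}\,g(x)^2-(A_Gg,g)=\sum_{\{x,y\}}u(x)u(y)\big(w(x)-w(y)\big)^2,
\]
where the last sum runs over the edges of $G$. By the Cauchy--Schwarz inequality, $u(x)u(y)\ge\sum_zu_z(x)u_z(y)$. Keeping for each $z$ only the edges of $\pi_z$, and writing $a_{z,k}:=t^kw(\pi_z(k))$, we get
\[
\mathcal{E}\ge\sum_{z\in Z}\sum_{k=0}^{l_z-1}t^{2k+1}\big(w(\pi_z(k+1))-w(\pi_z(k))\big)^2=\sum_{z\in Z}\sum_{k=0}^{l_z-1}t^{-1}\big(a_{z,k+1}-ta_{z,k}\big)^2 .
\]
For real $a,a'$, the inequality $2aa'\le a^2+a'^2$ gives $t^{-1}(a'-ta)^2\ge(t^{-1}-1)a'^2-(1-t)a^2$. Since $a_{z,0}=w(o)=0$, it follows that
\[
\mathcal{E}\ge\big(t+t^{-1}-2\big)\sum_{z\in Z}\sum_{k=0}^{l_z}a_{z,k}^2=\big(t+t^{-1}-2\big)\sum_{z\in Z}\|u_zw\|_2^2 .
\]
The last sum equals $\|uw\|_2^2=\|g\|_2^2$.
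\end{proof}

\begin{prop}\label{prop:lower}
Suppose $\mu>0$. Let $1\le p<2$, $0<\alpha<\mu(\frac1p-\frac12)$ and $0<\tau'<2(\cosh\alpha-1)$. Then there is a Schr\"odinger operator $H$ on $G$ such that $\max\sigma(H)\le-\tau'$, while $\sigma(H,\ell^p)$ contains a real number $\lambda\ge0$.
\end{prop}

\begin{proof}
Put $t:=e^{-\alpha}$ and $\tau:=t+t^{-1}-2=2(\cosh\alpha-1)$.

We first show that removing a finite set $K$ does not lower the growth rate. Let $b_K(r)$ be the largest cardinality of a ball of radius $r$ in the graph induced on $V\setminus K$, with its own distance. Let $z\in B_r(x)\setminus K$ and follow a shortest path from $x$ to $z$. Its part after the last visit to $K$ (the whole path if there is no visit) lies in $V\setminus K$ and starts at $x$ or at a neighbour of $K$. Therefore
\[
e^{\mu r}\le b(r)\le\sharp K+(1+d\,\sharp K)\,b_K(r),
\]
and so $b_K(r)^{1/p-1/2}\,t^r\to\infty$ as $r\to\infty$.

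We can now choose sets $Z_1,Z_2,\dots$ recursively. Let $K_n$ consist of $Z_1\cup\dots\cup Z_{n-1}$ and its neighbours. Let $Z_n$ be a ball in the graph induced on $V\setminus K_n$, with centre $o_n$ and radius $r_n$, such that $(\sharp Z_n)^{1/p-1/2}t^{r_n}\ge n$. The sets $Z_n$ are disjoint and no edge joins two of them. The functions $u_n$ provided by Lemma~\ref{lem:hardy} satisfy
\begin{equation}\label{eq:big}
\|u_n\|_p\ge(\sharp Z_n)^{1/p}\,t^{r_n}\ge n\,u_n(o_n).
\end{equation}
Set $U:=\bigcup_n(Z_n\setminus\{o_n\})$ and $Q:=-(A_Gu_n)/u_n$ on $Z_n\setminus\{o_n\}$. Summing the inequalities of Lemma~\ref{lem:hardy} over $n$ gives \eqref{eq:form} for all real $g\in\mathcal{C}_c(G)$ supported in $U$. By Lemma~\ref{lem:trunc}, the operator $H:=A_G+Q_M$ satisfies $\max\sigma(H)\le-\tau'$.

It remains to study $H$ on $\ell^p$. On $Z_n\setminus\{o_n\}$ we have $Hu_n\ge A_Gu_n+Qu_n=0$, and outside $Z_n$ we have $Hu_n=A_Gu_n\ge0$. Since $Q_M(o_n)=-M$, we get the pointwise inequality
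\begin{equation}\label{eq:subsol}
-Hu_n\le Mu_n(o_n)\,\delta_{o_n}.
\end{equation}
The matrix $S:=H+M$ has non-negative entries. Let $\rho$ be its spectral radius on $\ell^p$. If $\rho<M$, then $(-H)^{-1}=\sum_{k\ge0}M^{-k-1}S^k$ is bounded on $\ell^p$ and preserves positivity. Applying it to \eqref{eq:subsol} would give $\|u_n\|_p\le M\|H^{-1}\|_p\,u_n(o_n)$ for all $n$, contrary to \eqref{eq:big}. Hence $\rho\ge M$. The spectral radius of a positive operator on a Banach lattice belongs to its spectrum \cite[Proposition~V.4.1]{Sch74}. Thus $\lambda:=\rho-M\ge0$ lies in $\sigma(H,\ell^p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The upper bound in \eqref{eq:twosided} is contained in Lemma~\ref{lem:upper}. The lower bound is trivial if $\mu=0$. If $\mu>0$, apply Proposition~\ref{prop:lower} with $p=1$. The resulting $\lambda\ge0$ is not in $\sigma(H)$, so $\lambda\in\Sigma_\infty(H)$ by \eqref{eq:lp}. Hence $\Gamma(H)\ge\tau'$, and $\tau'$ can be taken arbitrarily close to $2(\cosh(\mu/2)-1)$.

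Lemma~\ref{lem:upper} and Theorem~\ref{thm:main} give (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is clear, and (iii)$\Rightarrow$(i) follows from the lower bound in \eqref{eq:twosided}.

Assume (ii). Then $\sigma(H,\ell^\infty)\subseteq\sigma(H)$ by \eqref{eq:lp}. Conversely, a point of $\sigma(H)$ either has an eigenfunction in $\ell^2\subseteq\ell^\infty$ or lies in $\ess(H)\subseteq\ess(H,\ell^\infty)$. So (iv) holds with $p=\infty$. Finally, if (iv) holds, then by duality it holds for some $p<2$, and Proposition~\ref{prop:lower} forces $\mu=0$.
\end{proof}

\begin{corollary}\label{cor:random}
If $\mu(G)>0$, there is an $M_0>0$ with the following property. Let $W(v)$, $v\in V$, be independent and identically distributed, with a law whose support is compact and contains an interval of length $M_0$. Then almost surely $\Sigma_\infty(H)\not\subseteq\R$, and in particular $\ess(H)\neq\Sigma_\infty(H)$.
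\end{corollary}

\begin{proof}
By Theorems~\ref{thm:growth} and~\ref{thm:real}, some Schr\"odinger operator on $G$ has an $\cR$-limit $H'$ with $\sigma_\infty(H')\not\subseteq\R$. Let $W'$, $v_n$ and $\phi_n$ be as in Definition~\ref{def:R}, and put $M_0:=2\|W'\|_\infty+1$. After adding a real constant, all values of $W'$ lie in the support of the law. For fixed $r$ and $n\geq r$, the events
\[
\max_{x\in B_r(v_0')}|W(\phi_n(x))-W'(x)|<1/r
\]
have the same positive probability. They are independent along any subsequence for which the balls $B_r(v_n)$ are disjoint. By the Borel--Cantelli lemma, almost surely infinitely many of them occur for every $r$. Then $H'\in\cR(H)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Call a finite set $F\subseteq V$ \emph{$(\varepsilon,k)$-hyperfinite} if one can delete at most $\varepsilon\,\sharp F$ of its vertices so that all components of the graph induced on the rest have at most $k$ vertices. We use the following two results.

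\begin{theorem}[{\cite[Theorem~5.1]{SW17}}]\label{thm:SW}
If $G$ has Property~A, then a band matrix is Fredholm on $\ell^2(G)$ if and only if all its limit operators are invertible.
\end{theorem}

The limit operators in \cite{SW17} are taken along ultrafilters. By their description in local coordinates \cite[Sections~3 and~4]{SW17}, each limit operator of $H$ is an $\cR$-limit of $H$.

\begin{theorem}[{\cite[Propositions~3.1 and~4.1]{Ele21}}]\label{thm:Elek}
Suppose that for every $\varepsilon>0$ there is a $k$ such that all finite subsets of $V$ are $(\varepsilon,k)$-hyperfinite. Then $G$ has Property~A.
\end{theorem}

The next lemma is the greedy argument of \cite[Section~2]{Ele21}, carried out away from a finite set.

\begin{lemma}\label{lem:expand}
If $G$ does not have Property~A, there is an $\varepsilon>0$ with the following property. For every finite $K\subseteq V$ and every $k\in\N$, there is a finite non-empty set $Z\subseteq V\setminus K$ such that each $X\subseteq Z$ with $\sharp X\le k$ is joined to $Z\setminus X$ by at least $\varepsilon\,\sharp X$ edges.
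\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ for which the hypothesis of Theorem~\ref{thm:Elek} fails, and suppose that the claim is false for some $K$ and $k$. Let $F\subseteq V$ be finite and start with $Z:=F\setminus K$. As long as $Z\neq\emptyset$, there is a non-empty $X\subseteq Z$ with $\sharp X\le k$ that is joined to $Z\setminus X$ by fewer than $\varepsilon\,\sharp X$ edges. Mark the endpoints in $X$ of these edges and replace $Z$ by $Z\setminus X$.

In total, at most $\varepsilon\,\sharp F$ vertices are marked. After they are deleted, the components of what remains of $F\setminus K$ have at most $k$ vertices. So the components of what remains of $F$ have at most $k':=k+(1+dk)\,\sharp K$ vertices. Thus every finite set is $(\varepsilon,k')$-hyperfinite, contrary to the choice of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:SW} and Lemma~\ref{lem:facts}(c) give (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Suppose that (i) fails. By Lemma~\ref{lem:expand}, we can recursively choose disjoint finite non-empty sets $Z_n$, no two of them joined by an edge, such that $Z_n$ has the stated expansion property with $k=n$. Let $U:=\bigcup_nZ_n$, and for $x\in U$ let $-Q(x)$ be the number of neighbours of $x$ in $U$. Put $\tau:=\varepsilon^2/(2d)$ and $\tau':=\tau/2$, and let $H=A_G+Q_M$ be as in Lemma~\ref{lem:trunc}. Its potential takes finitely many values, and $Q_M=Q$ on $U$ because $M>d$.

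The normalized characteristic functions $f_n$ of the sets $Z_n$ are orthonormal and satisfy $(Hf_n,f_n)=0$. By the min-max principle, $\max\ess(H)\ge0$.

Now let $k\in\N$, and let $g$ be real and supported on at most $k$ vertices of $\bigcup_{n>k}Z_n$. We argue as in the discrete Cheeger inequality \cite{Dod84}. For $s>0$, the set $X_s:=\{g^2>s\}$ is joined to $U\setminus X_s$ by at least $\varepsilon\,\sharp X_s$ edges. With sums over the edges inside $U$, we obtain
\begin{align*}
\varepsilon\|g\|_2^2=\varepsilon\int_0^\infty\sharp X_s\,ds&\le\sum_{\{x,y\}}\big|g(x)^2-g(y)^2\big|\\
&\le\sqrt{2d}\,\|g\|_2\Big(\sum_{\{x,y\}}\big(g(x)-g(y)\big)^2\Big)^{1/2}.
\end{align*}
The last sum is the negative of the left-hand side of \eqref{eq:form}, so $g$ satisfies \eqref{eq:form}. By Lemma~\ref{lem:trunc}, $(Hf,f)\le-\tau'\|f\|_2^2$ for every real $f$ whose support has at most $k$ elements and avoids $Z_1\cup\dots\cup Z_k$.

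Let $H'\in\cR(H)$ and let $\psi\in\mathcal{C}_c(G')$ be real. For $k\geq\sharp\supp\psi$, the previous estimate applies to all sufficiently distant copies $\psi^{[n]}$. By \eqref{eq:copy}, $(H'\psi,\psi)\le-\tau'\|\psi\|_2^2$. Hence
\[
\sup\Sigma(H)\le-\tau'<0\le\max\ess(H),
\]
and (iii) fails.
\end{proof}

\end{document}
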